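\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{constr}[theorem]{Construction}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\title{Ore-type theorems for $[3]$-graphs and $[r]$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Ore's Theorem, a graph on $n\geq 3$ vertices is Hamiltonian if the degrees of any two non-adjacent vertices add up to at least $n$.

Li, Lu and Luo proved an analog for hypergraphs with edges of size at most $3$: for $n\geq 6$, degree sums of at least $n+65$ in the $2$-shadow force a Hamiltonian Berge cycle. They conjectured that $n+1$ is enough. We lower $65$ to $6$ for all $n\geq 6$, and to the optimal value $1$ for all large $n$. We also show that the conjecture fails for $6\leq n\leq 9$. Answering a question of the same authors, we extend the theorem to edges of size at most $r$ and large $n$. The optimal additive constant is $3$ for $r=4$, and it lies between $\lfloor r^2/4\rfloor-1$ and $\lceil r^2/2\rceil-5$ for every $r\geq 4$.
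\end{abstract}

\section{Introduction}

A graph is {\em Hamiltonian} if some cycle passes through all of its vertices. Dirac~\cite{D} showed that minimum degree at least $n/2$ guarantees such a cycle in a graph on $n\geq 3$ vertices. Ore found that it is enough to control the degrees of non-adjacent pairs.

\begin{theorem}[Ore's Theorem~\cite{Ore}]\label{ore}
A graph on $n\geq 3$ vertices in which $d(u)+d(v)\geq n$ for all distinct non-adjacent $u,v$ is Hamiltonian.
\end{theorem}

This paper concerns versions of Theorem~\ref{ore} for hypergraphs. An {\em $[r]$-graph} is a hypergraph whose edges have size at most $r$. The {\em shadow} $\partial\cH$ of a hypergraph $\cH$ is the graph on $V(\cH)$ in which two vertices are {\em adjacent} when some edge of $\cH$ contains both. A {\em Berge path} is a sequence $v_1,e_1,v_2,\ldots,e_{t-1},v_t$ of distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$. A further edge containing $v_t$ and $v_1$ turns it into a {\em Berge cycle}. The path or cycle is {\em Hamiltonian} if $t=|V(\cH)|$.

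When the degree of a vertex is the number of edges containing it, much is known about Hamiltonian Berge cycles. Kostochka, Luo and McCourt~\cite{KLM} found the exact Dirac-type bounds for uniform hypergraphs, Salia~\cite{S} gave P\'osa-type conditions, and Chen and Liu~\cite{CL} recently gave a Fan-type condition. For degrees in the shadow, the rainbow Dirac theorem of Coulson and Perarnau~\cite{CP} shows that $\delta(\partial\cH)\geq n/2$ suffices in an $[r]$-graph when $n$ is large in terms of $r$.

Li, Lu and Luo~\cite{LLL} studied the Ore-type parameter
\[\sigma(\cH)=\min\{d_{\partial\cH}(u)+d_{\partial\cH}(v): u\neq v \text{ are non-adjacent}\},\]
where $\sigma(\cH)=\infty$ if $\partial\cH$ is complete. The case of a complete shadow had been settled by Lu and Wang.

\begin{theorem}[Lu--Wang~\cite{LW}]\label{LW}
A $[3]$-graph on $n\geq 6$ vertices with complete shadow has a Hamiltonian Berge cycle.
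\end{theorem}

\begin{theorem}[Li--Lu--Luo~\cite{LLL}]\label{old}
A $[3]$-graph $\cH$ on $n\geq 6$ vertices with $\sigma(\cH)\geq n+65$ has a Hamiltonian Berge cycle.
\end{theorem}

\begin{conjecture}[Li--Lu--Luo~\cite{LLL}]\label{conj}
Theorem~\ref{old} holds with $n+1$ in place of $n+65$.
\end{conjecture}

They also asked whether, for each $r$, a condition of the form $\sigma(\cH)\geq n+d_0(r)$ suffices for large $[r]$-graphs. We know of no earlier improvement of Theorem~\ref{old}, and of no answer to this question for any $r\geq 4$. Our first result proves Conjecture~\ref{conj} for large $n$ and answers the question for all $r$.

\begin{theorem}\label{large}
Let $d_3=1$, and let $d_r=\lceil r^2/2\rceil-5$ for $r\geq 4$. For every $r\geq 3$ there is $n_0$ such that every $[r]$-graph $\cH$ on $n\geq n_0$ vertices with $\sigma(\cH)\geq n+d_r$ has a Hamiltonian Berge cycle.
\end{theorem}

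The following example gives a lower bound. For $r=3$ it appears in~\cite{LLL}.

\begin{constr}\label{lower}
Let $a=\lfloor r/2\rfloor$ and $n>r^2$. In an $n$-set $V$, choose disjoint sets $A,S_1,\ldots,S_a$ with $|A|=a$ and $|S_i|=r-a$. The edges are the sets $A\cup S_i$ and all $r$-subsets of $V-A$.
\end{constr}

Every non-adjacent pair has degree sum $(a-1+a(r-a))+(n-a-1)=n+\lfloor r^2/4\rfloor-2$ in the shadow. A Hamiltonian Berge cycle would need $a+1$ edges meeting $A$, and there are only $a$. Thus $d_3=1$ and $d_4=3$ are best possible, and $d_r$ is optimal up to a factor $2$ in general. In particular, the lower bound $r-2$ from~\cite{LLL} is not attained for any $r\geq 4$.

Theorem~\ref{large} cannot be extended to all $n\geq 6$, because Conjecture~\ref{conj} is false for $6\leq n\leq 9$.

\begin{constr}\label{smallex}
Define $3$-uniform hypergraphs $\cH_n$ on $\{1,\ldots,n\}$ by
\begin{align*}
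\cH_6&=\{135,146,236,245\}, & \cH_7&=\cH_6\cup\{127,347\},\\
\cH_8&=\{134,235,245,126,347,158,678\}, & \cH_9&=\cH_6\cup\{127,348,569,789\}.
\end{align*}
\end{constr}

Here $\sigma(\cH_6)=8=n+2$, and $\sigma(\cH_n)=n+1$ for $n=7,8,9$. Each $\cH_n$ has fewer than $n$ edges, so it has no Hamiltonian Berge cycle. An additive constant valid for all $n\geq 6$ is therefore at least $3$. Our second result shows that $6$ works.

\begin{theorem}\label{all}
Every $[3]$-graph $\cH$ on $n\geq 6$ vertices with $\sigma(\cH)\geq n+6$ has a Hamiltonian Berge cycle.
\end{theorem}

\subsection{Proof idea and outline}

An Ore-type condition allows a clique of vertices of bounded degree, and this is where the value of $d_r$ matters. In Section~\ref{sec:lem} we cover such a clique by Berge paths that end outside it. The proof uses a weighted count over rotations in the sense of P\'osa~\cite{P}. We also prove a completion lemma by the local lemma, following an approach to rainbow cycles that goes back to Albert, Frieze and Reed~\cite{AFR}.

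In Section~\ref{sec:large} we prove Theorem~\ref{large}. The two lemmas dispose of shadows that have small minimum degree, a sparse cut, or a nearly independent set of about $n/2$ vertices. The last two cases are familiar from work on Dirac graphs~\cite{CP,KLS}. Rotations then show that every counterexample is of one of these types.

Section~\ref{sec:all} proves Theorem~\ref{all} and can be read independently. We begin with a Hamiltonian cycle of the shadow and remove repeated edges one vertex at a time, in order of increasing degree. If this fails at a vertex $u$, we count the edges that block the insertion of $u$. This count refines the usable sets and bridges of~\cite{LLL}. The ordering lets us bound it in terms of the degree of $u$.

\section{Notations and lemmas}\label{sec:lem}

Let $\cH$ be an $[r]$-graph on an $n$-set $V$, and put $G=\partial\cH$. The symbols $d(v)$, $N(v)$, $N[v]=N(v)\cup\{v\}$ and $d_X(v)=|N(v)\cap X|$ refer to $G$. From now on the edges of $\cH$ are called {\em hyperedges}. For a function $\omega$ on vertices we write $\omega(X)=\sum_{v\in X}\omega(v)$.

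A {\em linear forest} is a union of vertex-disjoint paths, which may be single vertices. A {\em Berge linear forest} is a linear forest in $G$ together with distinct hyperedges {\em representing} its edges, each containing the edge it represents. A {\em coloring} of $G$ assigns to each edge a hyperedge containing it. Every color is then used at most $\binom r2$ times. A subgraph is {\em rainbow} if its edges have distinct colors. A rainbow Hamiltonian cycle gives a Hamiltonian Berge cycle, and any Berge linear forest is rainbow in a suitable coloring.

\begin{lemma}\label{cross}
Suppose $\sigma(\cH)\geq n+1$, and let $V=X\cup Y$ be a partition with $|X|,|Y|>r$. In any coloring of $G$ there are two disjoint $X$--$Y$ edges of different colors.
\end{lemma}

\begin{proof}
For non-adjacent $x\in X$ and $y\in Y$, the degree condition can be written as
\begin{equation}\label{cut}
d_Y(x)+d_X(y)\geq 3+(|X|-1-d_X(x))+(|Y|-1-d_Y(y))\geq 3.
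\end{equation}
So there is an $X$--$Y$ edge $x_0y_0$, say of color $e$. Suppose that all $X$--$Y$ edges disjoint from it have color $e$. Then any $x\in X-e$ and $y\in Y-e$ are non-adjacent and have $d_Y(x),d_X(y)\leq 1$, contradicting~\eqref{cut}.
\end{proof}

The next lemma is the only place where the value of $d_r$ is needed.

\begin{lemma}\label{clique}
Let $A$ be a nonempty clique of $G$ in which every vertex has at least $d_r+2$ neighbors outside $A$. Then $\cH$ has a Berge linear forest in which every vertex of $A$ has degree $2$ and every edge meets $A$.
\end{lemma}

\begin{proof}
Put $B=V-A$, $q=\lfloor (r-1)^2/4\rfloor$, $\kappa=\max\{1,r-3\}$ and $s=d_r+2$. Then
\[s=2q+\kappa\geq r\qquad\text{and}\qquad \lfloor r^2/4\rfloor\leq 2q.\]
If $A=\{x\}$, take a neighbor $b$ of $x$, a hyperedge $f\supseteq\{x,b\}$, and a second neighbor outside $f$. So assume $|A|\geq 2$.

Choose a Berge linear forest with vertex set $A$ and the least possible number $p$ of paths. Let $E_0\neq\emptyset$ be its set of hyperedges. A {\em cover} is any Berge linear forest with vertex set $A$ and hyperedge set $E_0$. The ends of the $p$ paths of a cover form a multiset of size $2p$, in which isolated vertices count twice. By the minimality of $p$,
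\begin{equation}\label{ends}
\mbox{no hyperedge outside $E_0$ contains ends of two different paths of a cover.}
\end{equation}
For $x\in A$, let $\Phi(x)$ be the set of $b\in N(x)\cap B$ such that no member of $E_0$ contains $\{x,b\}$, and put $\phi(x)=|\Phi(x)|$. We look for a cover whose ends have large $\phi$.

Fix a cover $F_0$ and write its multiset of ends as $D+x_0$. Suppose a cover $F$ has ends $D+x$, and a hyperedge $e\ni x$ represents the edge $yz$ of $F$. If $x$ and $y$ are in different components of $F-yz$, we may let $e$ represent $yx$ instead. This {\em rotation} gives a cover with ends $D+z$; we allow $z=x$. Let $Z$ be the set of $x$ for which a cover $F_x$ with ends $D+x$ can be reached from $F_0$ by rotations. Let $\nu(v)$ be the multiplicity of $v$ in $D$ if $v\in A$, let $\nu(v)=2$ if $v\in B$, and put $\omega=2-\nu$. We claim that
\begin{equation}\label{avg}
\sum_{x\in Z}\omega(x)\big(\phi(x)-p-\kappa+1\big)\geq 2q.
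\end{equation}

For $e\in E_0$, let $j(e)$ be the number of vertices of $Z$ in the edge that $e$ represents. A rotation exchanges one vertex of $Z$ for another in such an edge. Hence it changes neither $j(e)$ nor an endpoint outside $Z$. Summing the degrees of the vertices of $Z$ in $F_0$ gives
\[\sum_{e\in E_0}j(e)=\omega(Z)-1.\]
Suppose $x\in e\cap Z$, and let $e$ represent $yz$ in $F_x$. At least one of $y,z$ is separated from $x$ in $F_x-yz$, so $j(e)\geq 1$. If $yz$ is not on the path containing $x$, then both are separated from $x$, so $j(e)=2$.

For $x\in Z$, let $M(x)$ consist of $(N(x)\cap B)-\Phi(x)$ and the ends of the paths of $F_x$ that do not contain $x$. Then $\nu(M(x))\geq 2(s-\phi(x)+p-1)$. Every vertex of $M(x)$ lies together with $x$ in a member of $E_0$, by the definition of $\Phi$, by~\eqref{ends}, and because $A$ is a clique. Therefore
\begin{equation}\label{double}
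2\sum_{x\in Z}\omega(x)(s-\phi(x)+p-1)\leq\sum_{e\in E_0}\ \sum_{x\in e\cap Z}\ \sum_{v\in e\cap M(x)}\omega(x)\nu(v).
\end{equation}
For any set $e'$, the sum of $\omega(x)(2-\omega(v))$ over ordered pairs of distinct $x,v\in e'$ is at most $4\lfloor |e'|^2/4\rfloor$. Indeed, it is affine in each variable $\omega(v)\in[0,2]$, so it attains its maximum when all variables are $0$ or $2$.

If $j(e)=0$, then $e$ contributes nothing to~\eqref{double}. If $j(e)=2$, taking $e'=e$ shows that it contributes at most $8q$. If $j(e)=1$, let $y$ be its endpoint outside $Z$. For each $x\in e\cap Z$, the vertex $y$ is on the path of $F_x$ containing $x$, so $y\notin M(x)$. Taking $e'=e-y$ bounds the contribution by $4q$. The right side of~\eqref{double} is thus at most $4q(\omega(Z)-1)$, which gives~\eqref{avg}.

By~\eqref{avg}, any one end can be replaced by a vertex with $\phi\geq p+\kappa$ while the other ends are kept. Repeating this, we obtain a cover in which
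\begin{equation}\label{good}
\mbox{every end $x$ has $\phi(x)\geq p+\kappa$.}
\end{equation}

{\bf Case 1: $p=1$.} Let $y$ be an end, and choose $b\in\Phi(y)$ and a hyperedge $f\supseteq\{y,b\}$. Apply~\eqref{avg} with $D=\{y\}$. Here $y\notin Z$ and $\omega=2$ on $Z$, so $\sum_{x\in Z}(\phi(x)-1)\geq q$. Thus there are at least $q$ pairs $(x,b')$ with $x\in Z$ and $b'\in\Phi(x)-b$. At most $\lfloor (r-2)^2/4\rfloor<q$ of them lie inside $f$. For any other pair, adding $yb$ and $xb'$ to $F_x$ gives the required forest.

{\bf Case 2: $p\geq 2$.} If $p=2$, we first arrange that an isolated vertex, if there is one, has $\phi\geq r$. For $r=3$ this follows from~\eqref{good}. For $r\geq 4$, remove one copy of the isolated vertex from the multiset of ends. Since $E_0\neq\emptyset$, the remaining multiset $D$ consists of three distinct vertices, each with $\omega=1$. Now~\eqref{avg} gives $\sum_{x\in Z}\omega(x)(\phi(x)-r+2)\geq 4$. So either some $x\in Z-D$ has $\phi(x)\geq r-1$, or some $x\in Z\cap D$ has $\phi(x)\geq r$. The cover $F_x$ has the desired property and still satisfies~\eqref{good}.

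Order the paths as $P_1,\ldots,P_p$ so that $P_p$ has an edge. For $i=1,\ldots,p$ we join the ends $x,x'$ of $P_i$ to $B$ by two hyperedges outside $E_0$, keeping a linear forest. By~\eqref{ends}, hyperedges chosen for different paths are automatically distinct. Before step $i$, at most $\max\{0,i-2\}$ vertices of $B$ have degree $2$. Deleting them from $\Phi(x)$ and $\Phi(x')$ leaves sets $S$ and $S'$ of size at least $\kappa+2=\max\{3,r-1\}$. If $x=x'$, then $i<p$ and $|S|\geq r$, by~\eqref{good} for $p\geq 3$ and by the preceding paragraph for $p=2$.

Since $|S'|\geq 3$, there are $b_1\in S$ and $b_2\in S'$ in different components of the current forest, where unused vertices count as components. If $xb_1$ and $x'b_2$ can be represented by distinct hyperedges, we add these edges. Otherwise one hyperedge $f\notin E_0$ contains $x,x',b_1,b_2$. As $|f\cap B|\leq r-|\{x,x'\}|<|S|$, there is $b\in S-f$. Join $x$ to $b$, and use $f$ to join $x'$ to one of $b_1,b_2$ that was not in the component of $b$. This completes step $i$.
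\end{proof}

We use the local lemma in the following form. For a uniformly random bijection between two finite sets, a {\em canonical event} says that the bijection extends a given partial bijection. Two such events {\em conflict} if they cannot occur together. Lu and Sz\'ekely~\cite{LS} proved that conditioning on a canonical event does not increase the probability of avoiding a family of canonical events that do not conflict with it. The same follows for a pair of independent bijections, by treating one at a time with the other held fixed. By the lopsided local lemma~\cite{ES}, a family of canonical events can therefore be avoided if, for each member, the probabilities of that member and of all members conflicting with it add up to at most $1/4$.

\begin{lemma}\label{complete}
For all $K\geq 1$ and $\eta>0$ there is $\varepsilon>0$ such that the following holds for large $N$. Let $\Gamma$ be an edge-colored graph on $N$ vertices in which each color is used at most $K$ times. Let $F$ be a rainbow linear forest in $\Gamma$ with at most $\varepsilon N$ vertices, and call a vertex of $\Gamma$ open unless it has degree $2$ in $F$. Then $F$ extends to a rainbow Hamiltonian cycle in each of the following cases.
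\begin{enumerate}[\normalfont(a)]
\item There is a partition $V(\Gamma)=X\cup Y$ such that $|X|-e(F[X])=|Y|-e(F[Y])$, at most $\varepsilon N^2$ pairs in $X\times Y$ are non-edges, and every open vertex has at least $\eta N$ neighbors in the other part.
\item $\Gamma$ has at most $\varepsilon N^2$ non-edges, and every open vertex has degree at least $\eta N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (a). Implied constants depend only on $K$, and all edges that we add run between $X$ and $Y$. Both parts have size at least $N/3$. Call a vertex {\em exceptional} if it has more than $\sqrt\varepsilon N$ non-neighbors in the other part. There are at most $2\sqrt\varepsilon N$ exceptional vertices. Add those outside $F$ to $F$ as one-vertex paths, and add an arbitrary vertex if $F$ is still empty.

We greedily extend $F$ to a single rainbow path. At all times only $O(\sqrt\varepsilon N)$ vertices are used, and only $O(\sqrt\varepsilon N)$ edges have a used color. First prolong each path by at most three edges so that it has a non-exceptional end in each part. This is possible because each end has $\eta N$ neighbors in the other part. Then join the paths one after another by paths $x\,y'\,x'\,y$, where $x\in X$ and $y\in Y$ are the ends to be joined. Among the at least $N^2/9$ choices of $(x',y')$, only $O(\sqrt\varepsilon N^2)$ involve a non-edge, a used vertex or a used color, and only $O(N)$ repeat a color on the three new edges. We obtain a rainbow path $P\supseteq F$ with $O(\sqrt\varepsilon N)$ vertices and non-exceptional ends $x\in X$, $y\in Y$.

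Counting the $X$--$Y$ edges of $P$ from each side gives $|V(P)\cap X|-e(F[X])=|V(P)\cap Y|-e(F[Y])$. So $P$ misses the same number $M\geq N/4$ of vertices in each part. Order these two sets independently and uniformly at random, and consider the sequence
\[x,y_1,x_1,y_2,x_2,\ldots,y_M,x_M,y.\]
Call its consecutive pairs {\em links}. A {\em defect} is a link that is a non-edge or has a color of $P$, or a pair of links of the same color. Each possible defect, with its places in the sequence specified, is a canonical event involving at most four random places and at most four vertices outside $P$.

Fix a random place or a vertex outside $P$. The events involving it have total probability equal to the expected number of defects at its two links. Since no vertex of the sequence is exceptional, each of these links is a defect with probability $O(\sqrt\varepsilon+1/N)$. Given the edge at such a link, each of the fewer than $K$ other edges of its color is a link with probability $O(1/N)$. The total is therefore $O(\sqrt\varepsilon+1/N)\leq 1/32$. Conflicting events share a place or a vertex, so the local lemma gives a sequence with no defect. Together with $P$ it forms the required cycle.

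For (b), make $N-e(F)$ even by adding to $F$, if necessary, a disjoint edge of a new color. Let $Y$ be a random subset of $V(\Gamma)-V(F)$ of size $(N-e(F))/2$, and let $X=V(\Gamma)-Y$. By the Chernoff bound, with high probability every open vertex has at least $\eta N/3$ neighbors in each part. If $\varepsilon$ is small enough, (a) now applies.
\end{proof}

In (b) we may take $F$ to be one auxiliary edge with a new color. Thus, when all degrees are at least $\eta N$, part (b) also gives a rainbow Hamiltonian path between any two prescribed vertices.

\section{Proof of Theorem~\ref{large}}\label{sec:large}

Fix $r$ and suppose that there is a sequence of counterexamples $\cH$ with $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Adding a hyperedge does not decrease $\sigma$, so we may take each $\cH$ to be edge-maximal. Some pair of vertices is not a hyperedge, and adding it creates a Hamiltonian Berge cycle. Hence $\cH$ has a Hamiltonian Berge path. Note also that
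\begin{equation}\label{light}
\mbox{the vertices of degree less than $n/2$ form a clique of $G$.}
\end{equation}

\begin{claim}\label{mindeg}
The minimum degree $\delta$ of $G$ is $\Omega(n)$.
\end{claim}

\begin{proof}
Suppose $\delta=o(n)$, and let $d(v)=\delta$. All vertices outside $N[v]$ have degree more than $n-\delta$, so $G$ has $o(n^2)$ non-edges. The set $A=\{x:d(x)<5r\delta\}$ is a clique with $v\in A\subseteq N[v]$.

We first find a Berge linear forest in which all vertices of $A$ have degree $2$ and all edges meet $A$. If $|A|$ is bounded, some $y\notin A$ has no neighbor in $A$. Then $d(y)\leq n-|A|-1$, so each vertex of $A$ has at least $d_r+2$ neighbors outside $A$, and Lemma~\ref{clique} applies. If $|A|\to\infty$, fix a coloring and take two edges from $A$ to $V-A$ as in Lemma~\ref{cross}. Delete their two colors from $G[A]$. By Lemma~\ref{complete}(b), their ends in $A$ are joined by a rainbow Hamiltonian path of the remaining graph.

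Now, while some $x\in N[v]-A$ has degree less than $2$ in the forest, join it to a neighbor lying in none of the hyperedges used so far. Such a neighbor exists, since at most $2(\delta+1)\leq 4\delta$ hyperedges are ever used and $d(x)\geq 5r\delta$. The final forest has $o(n)$ vertices, and every vertex of $N[v]$ has degree $2$ in it. Choose a coloring in which it is rainbow. Lemma~\ref{complete}(b) gives a rainbow Hamiltonian cycle, a contradiction.
\end{proof}

\begin{claim}\label{nocut}
There is no partition $V=X\cup Y$ with $|X|,|Y|=\Omega(n)$ and $e(X,Y)=o(n^2)$.
\end{claim}

\begin{proof}
Suppose there is one. All but $o(n^2)$ pairs in $X\times Y$ are non-adjacent, and summing~\eqref{cut} over them shows that $G[X]$ and $G[Y]$ have $o(n^2)$ non-edges. So only $o(n)$ vertices have fewer than $\frac12\min\{\delta,|X|,|Y|\}$ neighbors in their own part. Move each of them to the other part. Both parts still have $o(n^2)$ non-edges, and now every vertex has $\Omega(n)$ neighbors in its own part. Fix a coloring. For some constant $\eta>0$, every vertex sees at least $2\eta n$ distinct colors inside its part. Let $\varepsilon\leq 1/2$ be given by Lemma~\ref{complete} for $K=\binom r2$ and $\eta$.

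Reserve each color independently with probability $\varepsilon/2$. By the Chernoff and Markov inequalities, there is an outcome in which at most $\varepsilon|X|^2/2$ edges of $G[X]$ have reserved colors, and every vertex sees at least $\eta n+2$ unreserved and $\Omega(n)$ reserved colors inside its part.

Take $X$--$Y$ edges $x_1y_1$ and $x_2y_2$ as in Lemma~\ref{cross}. By Lemma~\ref{complete}(b), $G[X]$ has a rainbow Hamiltonian path from $x_1$ to $x_2$ that avoids their colors and all reserved colors. Delete from $G[Y]$ the colors of this path and of the two edges. This removes $O(n)$ edges, and the reserved colors keep all degrees $\Omega(n)$. A second application of Lemma~\ref{complete}(b) gives a rainbow Hamiltonian path from $y_1$ to $y_2$ in what remains. This completes a rainbow Hamiltonian cycle, a contradiction.
\end{proof}

\begin{claim}\label{nobip}
No set $W$ with $|W|\geq n/2-o(n)$ spans only $O(n)$ edges of $G$.
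\end{claim}

\begin{proof}
Suppose $W$ does. By~\eqref{light}, all but $O(\sqrt n)$ of its vertices have degree at least $n/2$, so $e(W,V-W)\geq n^2/4-o(n^2)$. Let $(X,Y)$ be a maximum cut of $G$, with $m=|X|-|Y|\geq 0$. Then $m=o(n)$, only $o(n^2)$ pairs in $X\times Y$ are non-edges, and every vertex has $\Omega(n)$ neighbors in the other part. While $m\geq 2$ and some $x\in X$ has $d_X(x)\geq n/100$, move $x$ to $Y$ and update $m$. These $o(n)$ moves preserve the three properties.

Fix a coloring. By Lemma~\ref{complete}(a), a rainbow matching of size $m$ in $G[X]$ gives a contradiction. For $m=0$ there is nothing to find. For $m=1$, the set $X$ spans an edge because $2|Y|<n$. For $m\geq 2$, the graph $G[X]$ has maximum degree less than $n/100$. By~\eqref{light}, all but at most $n/100+1$ vertices $x\in X$ have $d_X(x)\geq n/2-|Y|=m/2$. Hence $e(G[X])\geq mn/10$. Each edge shares a vertex or a color with at most $n/50+\binom r2$ edges of $G[X]$, so the matching can be chosen greedily.
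\end{proof}

\begin{claim}\label{path}
$\cH$ has a Hamiltonian Berge path whose ends are non-adjacent and each lie in $o(n)$ of its hyperedges.
\end{claim}

\begin{proof}
Let $\cP_0=v_1,e_1,\ldots,v_n$ be a Hamiltonian Berge path. Suppose a hyperedge $e\supseteq\{v_1,v_{i+1}\}$ either equals $e_i$ or is not on $\cP_0$. Then $v_i,\ldots,v_1,e,v_{i+1},\ldots,v_n$ is again a Hamiltonian Berge path. Distinct hyperedges of $\cP_0$ through $v_1$ give distinct indices $i$, and so do distinct neighbors joined to $v_1$ by hyperedges off $\cP_0$. So there are at least $\delta/r$ possible first vertices $x$. Fix one such path $\cP_x$ for each. Doing the same at the end $v_n$ of $\cP_x$, we get paths $\cP_{xy}$ from $x$ to $y$ for $\Omega(n^2)$ pairs $(x,y)$.

A hyperedge containing $x$ and $y$ must be on $\cP_{xy}$, as otherwise it closes a Hamiltonian Berge cycle. It must also be on $\cP_x$, as otherwise it contains $v_n$ and closes $\cP_x$. Since $\cP_x$ has at most one hyperedge off $\cP_0$, only $O(n)$ of our pairs are adjacent. At most $r\sqrt n$ vertices lie in more than $\sqrt n$ hyperedges of $\cP_0$. Any non-adjacent pair $(x,y)$ avoiding these vertices gives the required path.
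\end{proof}

We can now finish the proof. Let $\cP=v_1,e_1,\ldots,v_n$ be as in Claim~\ref{path}, and color $G$ so that $v_iv_{i+1}$ has color $e_i$. Call an edge {\em fresh} if its color is not on $\cP$, and put
\[I=\{i: v_1v_{i+1}\text{ is a fresh edge}\},\qquad J=\{j: v_nv_j\text{ is a fresh edge}\}.\]
No color occurs at both $v_1$ and $v_n$, because these vertices are non-adjacent. An index in $I\cap J$ would thus give a rainbow Hamiltonian cycle. So $I$ and $J$ are disjoint subsets of $\{1,\ldots,n-1\}$. Each has size $\Omega(n)$, and $|I|+|J|\geq n-o(n)$.

Call $(i,j)$ {\em admissible} if $i\in I$ and either $j\geq i+2$ and $j-1\in J$, or $j\leq i-2$ and $j+1\in J$. In these two cases, respectively,
\[v_i\ldots v_1\,v_{i+1}\ldots v_{j-1}\,v_n\ldots v_j\qquad\text{and}\qquad v_i\ldots v_{j+1}\,v_n\ldots v_{i+1}\,v_1\ldots v_j\]
are rainbow Hamiltonian paths. If $v_iv_j$ is an edge, its color must therefore occur on $\cP$, at $v_1$ or at $v_n$. It follows that
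\begin{equation}\label{adm}
\mbox{$v_iv_j$ is an edge for only $O(n)$ admissible pairs $(i,j)$.}
\end{equation}

Let $S=\{i\in I:i-1\in J\}$. If $|S|=o(n)$, then $I$ is a union of $o(n)$ intervals, so all but $o(n)$ indices $j\notin I$ satisfy $j-1,j+1\in J$. By~\eqref{adm}, the set $\{v_i:i\in I\}$ sends $o(n^2)$ edges to its complement. This contradicts Claim~\ref{nocut}.

So we may assume $|S|=\Omega(n)$. Any two indices $i<j$ in $S$ form an admissible pair. By~\eqref{light} and~\eqref{adm}, we can choose $i\in S$ such that $u=v_i$ has degree at least $n/2$ and lies in at most $\sqrt n$ hyperedges of $\cP$. The cycle $C=v_1\ldots v_{i-1}\,v_n\ldots v_{i+1}\,v_1$ is rainbow and misses only $u$. Write $w^-$ for the predecessor of $w$ on $C$. Let $W$ be the set of $w$ such that $uw^-$ is an edge whose color is not on $C$. Then $|W|\geq n/2-o(n)$.

If $w,z\in W$ are adjacent, replacing $w^-w$ and $z^-z$ by $w^-u$, $uz^-$ and $wz$ gives a Hamiltonian cycle, which cannot be rainbow. So either $uw^-$ and $uz^-$ have the same color, or the color of $wz$ occurs on $C$ or at $u$. Each alternative holds for only $O(n)$ pairs. This contradicts Claim~\ref{nobip} and proves Theorem~\ref{large}. \qed

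\section{Proof of Theorem~\ref{all}}\label{sec:all}

Suppose $\cH$ is a counterexample. By Theorem~\ref{LW}, $G$ is not complete. The degree condition then gives $n\geq 10$ and $\delta(G)\geq 8$.

For $R\subseteq V$, define {\em $R$-paths} and {\em $R$-cycles} like Berge paths and cycles, except that hyperedges may repeat: we only require that the two hyperedges on either side of a vertex of $R$ differ. A spanning $\emptyset$-cycle exists by Theorem~\ref{ore}. A spanning $V$-cycle would be a Hamiltonian Berge cycle, because no hyperedge contains two disjoint pairs.

Order $V$ by nondecreasing degree. Let $R$ be the shortest initial segment for which there is no spanning $R$-cycle, and let $u$ be its last vertex. Call $u$ {\em big} if $2d(u)\geq n+6$, and {\em small} otherwise. If $u$ is small, then $R$ is a clique, and in particular $R\subseteq N[u]$.

A spanning $(R-u)$-cycle must contain a segment $v,e,u,e,v'$. Replacing it by $v,e,v'$ gives an $R$-cycle on $V-u$. Among all $R$-cycles
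\[\cC=v_1,e_1,\ldots,v_{n-1},e_{n-1},v_1\]
on $V-u$, choose one that maximizes $t=|\{i:u\in e_i\}|$. Indices are read modulo $n-1$, and $v_i^-=v_{i-1}$. Let $D$ be the union of the pairs $\{v_i,v_{i+1}\}$ with $u\in e_i$, and let $Q=N(u)-D$. For each $v\in Q$ fix a hyperedge $f_v\supseteq\{u,v\}$. No $f_v$ is on $\cC$.

\begin{definition}
A vertex $w=v_{i+1}$ is a {\bf port} if $u\in e_i$ or $v_i\in Q$. We put $f(w)=e_i$ in the first case and $f(w)=f_{v_i}$ in the second. The set of ports is $W$. Distinct ports $w,w'$ are {\bf mates} if $f(w)=f(w')$.
\end{definition}

A port $w$ has at most one mate, and it has none unless $w^-\in Q$.

\begin{claim}\label{noport}
No hyperedge $f_v$ contains a port. In particular, $W\cap Q=\emptyset$.
\end{claim}

\begin{proof}
Suppose a port $w=v_{i+1}$ lies in $f_v$. If $f_v\neq f(w)$, replacing $v_i,e_i,w$ by $v_i,f(w),u,f_v,w$ gives a spanning $R$-cycle. If $f_v=f(w)$, then $v_i\in Q$ and $f_v=\{u,v_i,w\}$, so replacing $e_i$ by $f_v$ increases $t$.
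\end{proof}

Call an index $i$ {\em active} if $\{v_i,v_{i+1}\}$ meets $R\cup N(u)$. Each active $i$ with $|e_i|=3$ is {\em charged} to the vertex of $e_i-\{v_i,v_{i+1}\}$, unless that vertex is $u$, in which case $i$ is charged to $v_{i+1}$. Let $c(v)$ be the number of indices charged to $v$.

For distinct ports $w=v_i$ and $w'$, draw an {\em arc} from $w$ to $w'$ if $w\in R$ and $w'\in e_i$. In this situation $i$ is charged to $w'$. This is clear if $w'\neq v_{i+1}$; if $w'=v_{i+1}$, then $u\in e_i$ because $w\notin Q$. Hence each port $w$ has out-degree at most $1$ and in-degree at most $c(w)$. Two ports are {\em related} if they are mates or are joined by an arc.

\begin{claim}\label{pair}
If distinct ports $w,w'$ are not related, then $c(w)+c(w')\geq 5$. If $u$ is small, then $c(w)+c(w')\geq 6$.
\end{claim}

\begin{proof}
Let $w=v_{i+1}$ and $w'=v_{j+1}$. As $f(w)\neq f(w')$,
\[\cP=v_{i+1},e_{i+1},\ldots,v_j,f(w'),u,f(w),v_i,e_{i-1},\ldots,v_{j+1}\]
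is a spanning $R$-path. Its first hyperedge is $e_{i+1}$. This holds even if $w=v_j$, since then $v_j\notin Q$ and $f(w')=e_j$. Similarly, its last hyperedge is $e_{j+1}$. There is no arc between $w$ and $w'$, so any hyperedge containing both would close $\cP$ to an $R$-cycle. Thus $w$ and $w'$ are non-adjacent.

Rewrite $\cP$ as $x_1,g_1,x_2,\ldots,g_{n-1},x_n$. At least $d(w)+d(w')-(n-1)\geq 7$ indices $l$ satisfy $x_{l+1}\in N(w)$ and $x_l\in N(w')$, and all of them have $1<l<n-1$. For each such $l$, choose hyperedges $h\supseteq\{w,x_{l+1}\}$ and $h'\supseteq\{w',x_l\}$. The cycle
\[x_1,g_1,\ldots,x_l,h',x_n,g_{n-1},\ldots,x_{l+1},h,x_1\]
must violate the definition of an $R$-cycle at one of $w,x_{l+1},w',x_l$.

A violation at $w$ means that $w\in R$ and $g_1=\{w,x_2,x_{l+1}\}$, which happens for at most one $l$. A violation at $x_{l+1}$ means that $x_{l+1}\in R$ and $g_{l+1}=\{x_{l+1},x_{l+2},w\}$. If $u\notin\{x_{l+1},x_{l+2}\}$, this step of $\cP$ is a step of $\cC$ whose index is charged to $w$. Otherwise it is one of the steps $f(w),f(w')$. We have $w\notin f(w')$, by Claim~\ref{noport} and because $e_j$ contains $w'$. Also by Claim~\ref{noport}, $w\in f(w)$ only if $f(w)=e_i$, and then $i$ is charged to $w$. So at most $c(w)$ indices $l$ have a violation at $x_{l+1}$.

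The same bounds hold for $w'$. Hence $c(w)+c(w')+|\{w,w'\}\cap R|\geq 7$. If $u$ is small, the clique $R$ contains at most one of $w,w'$.
\end{proof}

Call a port $w$ {\em cheap} if $c(w)\leq 2$. By Claim~\ref{pair}, cheap ports are pairwise related. If there are $\ell$ of them, forming $\mu\leq \ell/2$ pairs of mates, then $\binom \ell2\leq \ell+\mu$. Therefore
\begin{equation}\label{cheap}
\mbox{$\ell\leq 4$, and if $\ell=4$ then every cheap port has a mate.}
\end{equation}

Define
\[U=\{w^-:w\in W\}=Q\cup\{v_i:u\in e_i\},\qquad B=\{v_i:u\in e_{i-1},\ u\notin e_i\}\subseteq W,\]
and put $k=|W|$, $b=|B|$ and $z=|W\cap U|$. Since $N(u)$ is the disjoint union of $U$ and $B$,
\begin{equation}\label{deg}
k+b=d(u)\geq 8.
\end{equation}
A port $w\in B$ has no mate and has $c(w)\geq 1$. If it receives an arc from a port other than $w^-$, then $c(w)\geq 2$.

If $u$ is big, the number of indices is $n-1\leq 2d(u)-7$. If $u$ is small, an index $i$ is active only if $\{v_i,v_{i+1}\}$ meets $U$ or $v_i\in B$. Exactly $2k-z$ indices are of the first kind. So
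\begin{equation}\label{budget}
c(V)\leq\begin{cases}2k+2b-7&\text{if $u$ is big,}\\ 2k+b-z&\text{if $u$ is small.}\end{cases}
\end{equation}
All of the above applies to either orientation of $\cC$.

\begin{claim}\label{low}
For at least one orientation of $\cC$, some port $w$ has $c(w)\leq 1$.
\end{claim}

\begin{proof}
Suppose not. Then $c(W)\geq 3k-\ell$. A vertex $v\in D-W$ is a port for the reverse orientation, where its charge is $c(v)+1$, so $c(v)\geq 1$. We have $|D|=t+b$, and $|D\cap W|=b+z$ by Claim~\ref{noport}. Thus $|D-W|=t-z\geq b-z$, and
\[c(V)\geq 3k-\ell+b-z.\]
Since $k\geq b+z$ and $\ell\leq 4$, this is at least $2k+2b-4$. By~\eqref{budget}, $u$ is small and $k\leq \ell$. Now~\eqref{deg} forces $k=b=\ell=4$. This contradicts~\eqref{cheap}, because ports in $B$ have no mates.
\end{proof}

Fix such an orientation. For $w\in W$ put
\[(\alpha(w),\beta(w))=\begin{cases}(4,3)&\text{if } w\in B,\\ (2,2)&\text{if } w\notin N(u),\\ (2,1)&\text{if } w\in U,\end{cases}\]
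and let $\zeta=c-\alpha$ and $\xi=c-\beta$. Then $\alpha(W)=2k+2b$ and $\beta(W)=2k+b-z$. To contradict~\eqref{budget}, it suffices to show that
\begin{equation}\label{goal}
\mbox{$\zeta(W)\geq -6$ if $u$ is big, and $\xi(W)\geq 1$ if $u$ is small.}
\end{equation}

Choose a port $w_0$ with $c(w_0)$ minimum and, subject to this, with $\beta(w_0)$ maximum. Let $Y$ consist of $w_0$ and the ports related to it. By Claim~\ref{pair}, every port $w\notin Y$ has $\zeta(w)\geq 1-c(w_0)\geq 0$, and it has $\xi(w)\geq 3-c(w_0)$ if $u$ is small. Put $\rho=|Y|+|Y\cap B|$. By~\eqref{deg}, at least two ports lie outside $Y$ if $\rho\leq 5$, and at least one does if $\rho=6$. Finally, if $u$ is small, a port with $\beta=2$ lies outside $R$ and so has no out-neighbor.

{\bf Case 1: $c(w_0)=0$.} Then $w_0\notin B$, and $Y$ contains at most $w_0$, its mate, and an out-neighbor, which has $c\geq 1$. So $\rho\leq 4$ and $\zeta(W)\geq -2-2-3+2=-5$. Suppose $u$ is small. If $w_0$ has no out-neighbor, then $\xi(Y)\geq -4$. If it has one, then $\beta(w_0)=1$ and $\xi(Y)\geq -1-2-2=-5$. In both cases $\xi(W)\geq -5+2\cdot 3=1$.

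{\bf Case 2: $c(w_0)=1$ and $w_0\in B$.} Now $Y$ contains at most $w_0$, the vertex $w_0^-\in U$, and an out-neighbor $w'$. If $w'\in B$, then its predecessor lies in $U$ and so is not $w_0$, which gives $c(w')\geq 2$. Hence $\zeta(W)\geq -3-1-2=-6$. Also $\rho\leq 5$, so for small $u$ we get $\xi(W)\geq -2+0-1+2\cdot 2=1$.

{\bf Case 3: $c(w_0)=1$ and $w_0\notin B$.} By the choice of $w_0$, every port in $B$ has $c\geq 2$. Thus $\xi\geq -1$ on $W$. The set $Y$ contains at most $w_0$, its mate, one in-neighbor and one out-neighbor, and only the last two can lie in $B$. Hence $\zeta(W)\geq -1-1-2-2=-6$.

Suppose $u$ is small. If $\beta(w_0)=2$, there is no out-neighbor, so $|Y|\leq 3$, $\rho\leq 4$ and $\xi(W)\geq -3+2\cdot 2=1$. If $\beta(w_0)=1$, the choice of $w_0$ gives $\xi\geq 0$ on $W-B$, so $\xi(Y)\geq -2$. For $\rho\leq 5$ this yields $\xi(W)\geq 2$. For $\rho=6$, the set $Y$ has four ports, two of them in $B$. By~\eqref{cheap} they are not all cheap, so $\xi(Y)\geq -1$ and $\xi(W)\geq -1+2=1$.

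This establishes~\eqref{goal} in all cases and proves Theorem~\ref{all}. \qed

\section{Concluding remarks}

By Construction~\ref{smallex} and Theorem~\ref{all}, the least additive constant that works for all $[3]$-graphs on $n\geq 6$ vertices is between $3$ and $6$. We have not determined it, and we have not computed a value of $n_0$ in Theorem~\ref{large}.

\begin{question}
Does every $[3]$-graph $\cH$ on $n\geq 10$ vertices with $\sigma(\cH)\geq n+1$ have a Hamiltonian Berge cycle?
\end{question}

For $r\geq 5$ there is a gap between Theorem~\ref{large} and Construction~\ref{lower}. Apart from its one use of Lemma~\ref{clique}, Section~\ref{sec:large} needs only $\sigma(\cH)\geq n+1$. A positive answer to the next question would therefore show that the optimal constant for large $n$ is $\lfloor r^2/4\rfloor-1$ for every $r$.

\begin{question}
Does Lemma~\ref{clique} remain true with $\lfloor r^2/4\rfloor+1$ in place of $d_r+2$?
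\end{question}

\end{document}
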